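# Orthogonal Donaldson–Thomas invariants of ℂ⁴ and rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheaves of length $k$ with a symmetric self-duality on a Calabi–Yau fourfold have a Donaldson–Thomas theory of virtual dimension $4k$. We determine all of its equivariant K-theoretic tautological invariants on $\mathbb C^4$.

1. The invariants satisfy an explicit recursion that comes from instantons on $\mathbb C^2$. When the torus preserves a symplectic form, we solve the recursion in closed form and compute the Segre series.
2. The non-equivariant limit of the connected invariants is the genus zero Gromov–Witten theory of $\mathbb P^1\times\mathbb P^1$ relative to a smooth anticanonical curve. In particular, Kontsevich's numbers of rational plane curves, and their analogues for all blow-ups of the plane, are invariants of points on $\mathbb C^4$.

## 1. Introduction

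### 1.1. Definition of the invariants

Segre and Verlinde series collect tautological invariants of Hilbert and Quot schemes of points. Bojko and Huang [BH] studied their equivariant versions on $\mathbb C^2$ and $\mathbb C^4$, where the fourfold theory is that of Nekrasov's formula [Nek2, KR].

On a surface, Segre numbers are degrees of secant varieties [Leh]. On a Calabi–Yau fourfold this meaning is lost, because the virtual class of $\operatorname{Hilb}^k$ has dimension $k$ instead of $4k$. The dimension is restored if one counts *orthogonal* sheaves, that is, sheaves with a symmetric self-duality. Structure sheaves of finite Gorenstein schemes are examples.

Let $V=\mathbb C^k$ carry the standard quadratic form. An orthogonal sheaf of length $k$ on $\mathbb C^4$ is a quadruple of commuting symmetric endomorphisms of $V$, up to $O(k)$. The commutators form an isotropic section of $\Lambda^2V\otimes\Lambda^2\mathbb C^4$. Its spinor complex plays the role of the twisted virtual structure sheaf of Oh–Thomas [OT].

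Let $T=\{t_1t_2t_3t_4=1\}$ act with weights $t_i$ on the coordinates. Let $\Lambda$ be the ring of symmetric functions over $\mathbb C$, with power sums $p_n$, elementary functions $e_n$ and augmentation ideal $\Lambda_+$. For $\tau\in\Lambda$, let $\langle\tau\rangle_k$ be the equivariant Euler characteristic of the spinor complex twisted by $\tau(V)$. The precise definition is in Section 3.1. Put
$$\mathcal E_y=\exp\sum_{n\ge1}\frac{y_np_n}{n},\qquad Z(y)=\sum_{k\ge0}(-q)^k\langle\mathcal E_y\rangle_k,\qquad \Delta=\prod_{i=1}^4(1-t_i).$$
The *connected invariants* $F_k(\tau)$ are defined by
$$-\Delta\log Z(y)=\sum_{k\ge1}q^kF_k(\mathcal E_y).$$

### 1.2. Summary of results

#### 1.2.1. Correspondence with rational curves

Let $D\subset\mathbb P^1\times\mathbb P^1$ be a smooth anticanonical curve. Consider genus zero relative stable maps of bidegree $(k,d)$ with contact orders $w_1,\dots,w_r$ along $D$, where $\sum w_i=2k+2d$. Their moduli space has virtual dimension $r-1$. Set
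$$N_k(p_{w_1}\cdots p_{w_r})=\frac1{w_1^2}\int_{[\overline M]^{\rm vir}}\operatorname{ev}_2^*[\mathrm{pt}]\cdots\operatorname{ev}_r^*[\mathrm{pt}],$$
and let this be zero if there is no such $d\ge0$. The number is symmetric in the $w_i$ (Section 5.1), so $N_k$ is a linear function on $\Lambda_+$.

**Theorem 1.1.** *For all $k\ge1$ and $\tau\in\Lambda_+$, the function $F_k(\tau)$ is regular at $t=1$, and*
$$F_k(\tau)\big|_{t=1}=N_k(\tau).$$

**Corollary 1.2.** *On a blow-up of $\mathbb P^1\times\mathbb P^1$ at any number of points, let $\beta=(k,d)-\sum m_iE_i$ with $k\ge1$ and $r=-K\cdot\beta\ge1$. The genus zero invariant of class $\beta$ through $r-1$ points equals $F_k(p_1^r\prod e_{m_i})|_{t=1}$. In particular, the number of rational plane curves of degree $k$ through $3k-1$ points is*
$$F_k\big(\det V\otimes V^{\otimes3k}\big)\big|_{t=1}.$$

The Donaldson–Thomas side thus refines these numbers by three parameters. For example, the $12$ rational curves of bidegree $(2,2)$ become
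$$F_2(p_1^8)=8+t_1+t_2+t_3+t_4.$$

#### 1.2.2. A recursion for all invariants

We pass to a cover of $T$ on which $t_1^{1/2}$ and $t_2^{1/2}$ are characters. Write
$$[w]=w^{1/2}-w^{-1/2},\qquad \kappa=(t_1t_2)^{1/2},\qquad \hbar=\kappa(1-t_3)(1-t_4).$$
Let $A$ be a new variable and $W=A+A^{-1}$. Let $W_{m,n}$ be the value of $W$ at $a_{m,n}=t_1^{m/2}t_2^{n/2}$. For $m,n\ge1$ set
$$V_{m,n}=\frac{[t_1^m][t_2^n]}{[t_1][t_2]},\qquad R_{m,n}=\frac12\prod_{\substack{-m<i\le m,\ -n<j\le n\\ (i,j)\ne(0,0),(m,n)}}[t_1^it_2^j]^{-1}.$$
We regard the character $V_{m,n}$ as an orthogonal matrix of size $mn$. For $\eta=\pm1$, we write $\eta V_{m,n}$ for its scalar multiple.

Let $\mathcal H_y$ be the space of power series $\psi$ in $q$ and $y$ with the following properties. The coefficients are rational functions of $W$. Their finite poles are simple and lie among the points $\eta W_{m,n}$ with $m,n\geq1$. At these points,
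$$(W_{m,n}-\eta W)\,\psi\,\big|_{W=\eta W_{m,n}}=q^{mn}R_{m,n}\,\mathcal E_y(\eta V_{m,n})\,\psi\big|_{W=\eta W_{m,-n}}.\tag{1.1}$$
This is Zamolodchikov's relation. By induction on the power of $q$, there is exactly one such $\psi$ with any given polynomial part in $W$.

Define
$$\mathcal C(V)=(t_1+t_2+t_3+t_4)\operatorname{Sym}^2V-(1+t_1t_2+t_1t_3+t_1t_4)\Lambda^2V+\kappa(1-t_3)WV.$$
For a partition $\lambda$ of size $j$, with boxes $(a,b)\in\mathbb Z_{\ge0}^2$, put
$$B_\lambda=\frac A\kappa\sum_{(a,b)\in\lambda}t_1^{-a}t_2^{-b},\qquad c_\lambda=t_1^{-\binom{2j}2}t_3^{-2j}\operatorname{Exp}\mathcal C(B_\lambda+B_\lambda^*).$$
Here $\operatorname{Exp}(\sum n_ww)=\prod(1-w)^{-n_w}$. For a character $f$, let $\{f\}=(p_n(f))_{n\ge1}$ be its sequence of Adams operations.

**Theorem 1.3.** *The series*
$$\sum_\lambda q^{2|\lambda|}\,c_\lambda\,\mathcal E_y(B_\lambda+B_\lambda^*)\,Z\big(y+\{A\hbar-\Delta B_\lambda\}\big)\tag{1.2}$$
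*is the expansion at $A=0$ of an element of $\mathcal H_y$. Together with the evident identity $\langle1\rangle_k=\langle e_k^2\rangle_k$, this determines every $\langle\tau\rangle_k$ by induction on $k$.*

#### 1.2.3. Closed formulas

We call $\{t_1t_3=t_2t_4=1\}$ the *symplectic subtorus*. On it, $\hbar=[t_1][t_2]$ and $\Delta=\hbar^2$.

A *chain* is a nonempty sequence $\Gamma=((m_i,n_i,\eta_i))_{i=1}^r$ with $m_i,n_i\ge1$ and $\eta_i=\pm1$. Put
$$|\Gamma|=\sum m_in_i,\qquad g_\Gamma=\bigoplus\eta_iV_{m_i,n_i},\qquad \operatorname{wt}\Gamma=\frac{\prod_iR_{m_i,n_i}}{\prod_{i<r}\big(W_{m_{i+1},n_{i+1}}-\eta_i\eta_{i+1}W_{m_i,-n_i}\big)}.$$
Let $\Phi_j\in\mathcal H_0$ be the element with polynomial part $W^j$. The series $\Phi_0$ is the rank two K-theoretic Nekrasov function of $\mathbb C^2$ [Yan].

**Theorem 1.4.** *On the symplectic subtorus,*
$$F_k(p_1\tau)=\hbar\sum_{|\Gamma|=k}\eta_1\operatorname{wt}\Gamma\cdot\tau(g_\Gamma),\tag{1.3}$$
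*and for every $r\geq1$,*
$$\frac{Z(\{\hbar(A_1+\dots+A_r)\})}{Z(0)}=\frac{\det\big(\Phi_{j-1}(A_i)\big)_{i,j=1}^r}{\det\big(W(A_i)^{j-1}\big)_{i,j=1}^r}.\tag{1.4}$$

#### 1.2.4. The Segre series

On the symplectic subtorus, put $t_1=e^{-\delta\varepsilon_1}$, $t_2=e^{-\delta\varepsilon_2}$ and $u=e^{-\delta h/2}$.

**Theorem 1.5.** *The series $\sum_mu^m\langle\operatorname{Sym}^mV\rangle_k$ is rational in $u$, and its product with $\delta^{5k}$ has a limit $S_k$ as $\delta\to0$. The Segre series $S=\sum S_kq^k$ satisfies*
$$[q^k]\log S=\frac{(-1)^{k-1}}{k\,\varepsilon_1\varepsilon_2}\sum_{|\Gamma|=k,\ \text{all }\eta_i=1}\ \lim_{\delta\to0}\frac{\delta^{5k-2}\operatorname{wt}\Gamma}{\det(1-ug_\Gamma)}.$$
*For $k\le14$, $S_k$ is the equivariant integral of $\prod_i(h-x_i)^{-1}$ over the smoothable component of $\operatorname{Hilb}^k(\mathbb C^4)$, where the $x_i$ are the Chern roots of $\mathcal O^{[k]}$.*

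We do not know whether the last assertion holds for all $k$.

### 1.3. Relation to earlier work

Contour integral versions of these invariants appear in physics, in cohomology in [B+, FMP] and in K-theory in [HKKP]. The last paper proposes plethystic formulas for insertions that are products of at most eight exterior algebras of $V$. We allow arbitrary insertions, and we use no contour prescription.

The idea of probing the theory by a brane on $\mathbb C^2$ is taken from [FMR, BFGL]. Those papers compare non-equivariant one-point functions with $SU(2)$ gauge theory with at most four flavours, and [BFGL] uses a recursion of Zamolodchikov's type for this purpose. The authors of [FMR] ask what geometry underlies the theory with more flavours. Theorem 1.1 gives an answer in K-theory. Its one-point case is closely related to the geometric engineering of $SU(2)$ gauge theory [KKV].

Our framed moduli space is an orthogonal version of Nekrasov's crossed instantons, and (1.2) is a $qq$-character in his sense [Nek1]. See [AKL] for the unitary geometry. Relation (1.1) goes back to [Zam]. On the Gromov–Witten side, the main input is the product rule for theta functions [You].

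## 2. Preliminaries

### 2.1. Localized Euler characteristics

Weights always refer to functions. We use repeatedly the identity
$$\operatorname{Exp}(M)=(-1)^{\operatorname{rk}M}(\det M)^{-1}\operatorname{Exp}(M^*).\tag{2.1}$$

Let a torus $H$ act on a scheme $Y$ of finite type. If $Y^H$ is finite, Thomason's localization theorem [Tho] assigns to each equivariant coherent sheaf a rational function $\chi$ on $H$. It is a sum of contributions from the fixed points, and each contribution depends only on an equivariant étale neighbourhood. The same theorem gives two further facts.

**(L1)** If $\zeta\in H$ has finitely many fixed points, then $\chi$ is regular at $\zeta$. It restricts to the Euler characteristic for any subtorus containing $\zeta$.

**(L2)** Let $Y\to\mathbb A^1$ be an invariant function, with $Y^H$ now arbitrary. Let $Y'$ be an open and closed part of $Y^H$ that is finite over $\mathbb A^1$. Then the contribution of $Y'$ to the Euler characteristic of the derived fibre over $c$ is independent of $c$.

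### 2.2. Spinor complexes

A *model* consists of a reductive group $G$, representations $U$ and $L$ of $G\times H$, and an equivariant polynomial map
$$s=(\sigma,\sigma'):U\to\mathsf E=L^*\oplus L,\qquad\langle\sigma,\sigma'\rangle=0.$$
Its *spinor complex* is the 2-periodic complex $K=(\Lambda^\bullet L\otimes\mathcal O_U,\ \iota_\sigma+\sigma'\wedge)$, as in [PV]. The cohomology of $K$ is a coherent sheaf on the zero scheme $Z(s)$. For a representation $\tau$, put
$$\chi(s,\tau)=\chi\Big(Z(s)/\!/G,\ (H^{\rm ev}(K)\otimes\tau)^G-(H^{\rm odd}(K)\otimes\tau)^G\Big).$$
The *character* of the model is $\mathcal C=U^*-\mathfrak g^*-L$.

The maximal isotropic subspace $L$ can be changed by replacing a summand $L_1$ with its dual. The old complex is the new one tensored with $\det L_1$ and shifted by $\operatorname{rk}L_1$. We call this a *flip*.

### 2.3. Reduction to a quadratic model

Let $x\in Z(s)$ have a closed $G$-orbit. Suppose that $H$ fixes $x$ after its action is twisted by a homomorphism to the centralizer of $G_x$. Put
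$$U_x=\ker d_xs/\mathfrak gx,\qquad \mathsf E_x=(\operatorname{im}d_xs)^\perp/\operatorname{im}d_xs.$$
The terms of orders two and three in $\langle s,s\rangle=0$ show that $\operatorname{im}d_xs$ is isotropic and that the Hessian of $s$ induces a map $s_x:U_x\to\mathsf E_x$.

We assume that a one-parameter subgroup of $H$ grades $\mathsf E$ in degrees $-1,0,1$, and that the degree zero part of $d_x\sigma'$ vanishes. Then $L$ induces a maximal isotropic subspace in the degree zero part of $\mathsf E_x$. Extend it to any invariant maximal isotropic subspace $L_x$. This gives the *quadratic model* $(G_x,U_x,L_x,s_x)$, with character $\mathcal C_x$.

**Lemma 2.1.** *Suppose that $x$ is an isolated fixed point of $Z(s)/\!/G$, and that the origin is the only fixed point of $Z(s_x)/\!/G_x$. Let $M$ be the degree $-1$ part of $\mathcal C-\mathcal C_x$. Then $\mathcal C-\mathcal C_x=M-M^*$, and the contribution of $x$ to $\chi(s,\tau)$ is*
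$$(-1)^{\operatorname{rk}M}\,\chi\big(s_x,\ \tau\otimes(\det M)^{-1}\big).$$

*Proof.* By Luna's slice theorem, we may replace $G$ by $G_x$ and $U$ by a slice $x+(U_x\oplus U')$, where $d_xs$ is injective on $U'$. Split $\mathsf E=U'\oplus\mathsf E_x\oplus U'^*$ invariantly, and compatibly with $L$ in degree zero.

Then $L'=L_x\oplus U'^*$ agrees with $L$ in degree zero, and $\mathcal C-\mathcal C_x=L'-L$. Flipping the degree $-1$ parts of $L$ and of $L'$ gives the same subspace. Hence $L'-L=M-M^*$, and passing from $L$ to $L'$ produces the stated factor.

Consider the polynomial family of isotropic sections
$$s^c(\xi,\xi')=c^{-2}s(x+c\,\xi+c^2\xi'),\qquad\xi\in U_x,\ \xi'\in U'.$$
After translating $\xi'$ by a quadratic function of $\xi$, we have $s^0=(\xi',s_x(\xi),0)$. Its spinor complex is that of $s_x$ tensored with the Koszul resolution of $0\in U'$.

The substitution $(\xi,\xi')\mapsto(c\,\xi,c^2\xi')$ maps the whole family of quotients equivariantly to the fibre at $c=1$, where the origin is an isolated fixed point. So near the zero section there are no other fixed points with $c\ne0$. By hypothesis there are none with $c=0$. Now apply (L2). ∎

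## 3. Framed invariants on ℂ⁴

### 3.1. The two models

Let $G=O(k)$. The *framed model* has as variables four symmetric endomorphisms $X_i$ of $V$ and a pair of vectors $I=(I_+,I_-)$. Their coordinates have weights $t_i$ and $\kappa A^{\pm1}$ under $T\times\mathbb C_A^*$. The components of $s$ are
$$\mu_{12}=[X_1,X_2]+I_+I_-^t-I_-I_+^t,\qquad \mu_{ij}=[X_i,X_j]\ \text{ for the other }i<j,\qquad X_3I,\qquad X_4I.$$
By the Jacobi identity,
$$\operatorname{tr}(\mu_{12}\mu_{34}-\mu_{13}\mu_{24}+\mu_{14}\mu_{23})+2(X_3I_+,X_4I_-)-2(X_3I_-,X_4I_+)=0,$$
so $s$ is isotropic. Let $L$ be spanned by the equations $\mu_{12},\mu_{13},\mu_{14}$ and $X_3I$. The character of this model is $\mathcal C(V)$. Put
$$\Psi=\sum_k(-q)^k\,t_1^{-\binom k2}t_3^{-k}\,\chi(s,\mathcal E_y(V)).$$
Throughout this section, *degree* refers to the grading with $\deg t_3=1$ and $\deg t_4=-1$.

Deleting $I$ gives the *unframed model* $s^{\rm un}$. The points of its quotient are those of $\operatorname{Sym}^k\mathbb C^4$. We define
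$$\langle\tau\rangle_k=t_1^{-\binom k2}\chi(s^{\rm un},\tau(V)).$$

The prefactor is the $T$-weight of $(\det L)^{-1/2}$. With it, the action of $T$ on the spinor complex extends to $SL_4$ through the spin group. This action commutes with $O(k)$, because $SL_4$ has no nontrivial characters. Hence $\langle\tau\rangle_k$ is symmetric in the $t_i$. By (L1), it has poles only where some $t_i$ is a root of unity. It vanishes if $\tau$ is homogeneous of odd degree in $\Lambda$, because $-1\in O(k)$ acts trivially on the complex.

Let $Y$ be the quotient $Z(s)/\!/O(k)$ of the framed model. Its ring of functions is generated by traces of words in the $X_i$ and by the pairings $(I_a,w(X)I_b)$ for words $w$.

**Lemma 3.1.** *Let $t$ generate a dense subgroup of $T$. The origin is the only point of $Y$ fixed by $(t,A)$, unless $A^{\pm2}=t_1^mt_2^n$ with $m,n\ge1$ and $mn\le k$. If $A^2=t_1^mt_2^n$, the other fixed points are given by*
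$$V=V_0\oplus V',\qquad V_0=\mathbb C[x_1,x_2]/(x_1^m,x_2^n),\qquad I_+=0,\qquad I_-=c\in\mathbb C^*.$$
*Here $X_1,X_2$ act on $V_0$ by multiplication, all other blocks of the $X_i$ vanish, and the form on $V_0$ is the coefficient of $x_1^{m-1}x_2^{n-1}$ in the product.*

*Proof.* Take a closed orbit, and let $V_0$ be the submodule generated by $I_\pm$. The radical of the form on $V_0$ is an isotropic submodule orthogonal to $I_\pm$. If it were nonzero, passing to the associated graded would give a point of the orbit closure with smaller $V_0$. So $V=V_0\oplus V'$ orthogonally.

The equations force $X_3=X_4=0$ on $V_0$. On $V'$ the $X_i$ commute, and only their joint spectrum matters. At a fixed point this spectrum is zero.

A word in $X_1,X_2$ of bidegree $(m-1,n-1)$ gives pairings of weights $t_1^mt_2^nA^e$ with $e\in\{2,0,-2\}$. At a fixed point, a nonzero pairing must have weight $1$. This can happen for at most one triple $(m,n,e)$, and then $e\ne0$. Say $e=-2$. Then $I_+$ is orthogonal to $V_0$, so $I_+=0$, and $X_1,X_2$ commute. The nondegenerate form on the cyclic module $V_0$ is given by a single monomial, which proves the claim. ∎

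In particular $\Psi$ is defined. The group $SL_2$ acts on $(I_+,I_-)$, so the coefficients of $\Psi$ are rational functions of $W$. The action of $-1\in O(k)$ shows that replacing $A$ by $-A$ is the same as replacing $p_n$ by $(-1)^np_n$.

### 3.2. Poles and residues

**Proposition 3.2.** *The series $\Psi$ belongs to $\mathcal H_y$.*

*Proof.* By Lemma 3.1 and (L1), the finite poles lie among the points $\eta W_{m,n}$. By the two symmetries just noted, it suffices to treat $A=a_{m,n}$. Let $H$ be this subtorus, and write $j=mn$ and $k'=k-j$.

*Step 1: the pole is simple.* The function $f=(I_-,X_1^{m-1}X_2^{n-1}I_-)$ has weight $a_{m,n}^2/A^2$. So $(1-a_{m,n}^2/A^2)\chi(s,\tau)$ is the Euler characteristic of the derived fibre $f=0$.

On that fibre only the origin is fixed by $H$, so we may restrict to $H$ by (L1). The map $f:Y^H\to\mathbb A^1$ is finite, since $f=c^2$ in the notation of Lemma 3.1. By (L2) we may replace $f=0$ with $f=1$.

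We therefore add the equation $f-1$ to $\sigma$. The resulting model has a single fixed point $x$, with $c=1$ and $G_x=O(V')$. The torus $H$ acts on $V_0$ with character $V_{m,n}$. The degree zero part of $\sigma'$ is $[X_3,X_4]$, whose differential at $x$ vanishes.

*Step 2: the quadratic model.* Decompose the variables and equations into blocks for $V=V_0\oplus V'$. Since $\mu_{12}$ is a moment map, its differential maps onto the annihilator $\Lambda^2V_0\oplus(V_0\otimes V')$ of $\mathfrak g_x$.

Consider first the $V_0V_0$ block. In degree zero, it contributes to $U_x$ the tangent space of the symplectic quotient, cut by $df$. The differential $df$ is nonzero there, as one sees by scaling $I_-$. The map $X_3\mapsto([X_1,X_3],[X_2,X_3],X_3I)$ is injective because $V_0$ is cyclic, and the same holds for $X_4$. Each target has dimension $j(j+1)=2\dim\operatorname{Sym}^2V_0$. The two images therefore span a maximal isotropic subspace in degrees $\pm1$. So this block contributes nothing to $\mathsf E_x$.

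Next consider the mixed block. Let $\xi_i:V_0\to V'$ be the off-diagonal part of $X_i$, and let $I'$ be the $V'$ component of $I$. The triple $(\xi_1,\xi_2,I')$ lies in $V'\otimes(V_0^{\oplus2}\oplus\mathbb C^2)$, whose second factor is symplectic. The infinitesimal gauge action is the injection
$$\alpha(\xi)=(\xi X_1,\xi X_2,\xi I),$$
and $d\mu_{12}$ is its symplectic adjoint. So this block contributes $V'\otimes W_0$ to $U_x$, where $W_0$ is a two-dimensional symplectic space.

Up to signs, the linear part of $(\mu_{13},\mu_{23},X_3I)$ is $\alpha(\xi_3)$. On $\ker d_xs$, its quadratic part is $X_3'\cdot(\xi_1,\xi_2,I')$, where $X_i'$ denotes the $V'V'$ block. The same holds for $X_4$. Hence the mixed block contributes two copies of $V'\otimes W_0$ to $\mathsf E_x$. The corresponding components of $s_x$ are $X_3'$ and $X_4'$ applied to the new framing in $V'\otimes W_0$.

In the $V'V'$ block the differential vanishes. The quadratic terms are the commutators $[X_a',X_b']$, with the moment map of $V'\otimes W_0$ added to $[X_1',X_2']$.

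Thus the quadratic model is the framed model for $(V',W_0)$ times a vector space. Let $\Omega$ be the character of the linear functions on that vector space.

*Step 3: characters.* The mixed block gives $\kappa W_0=\kappa W_{m,n}-(1-t_1)(1-t_2)V_{m,n}$, so $W_0=W_{m,-n}$. Expressing $\operatorname{Sym}^2$ and $\Lambda^2$ through $p_1^2$ and $p_2$, we find
$$(t_1+t_2)\operatorname{Sym}^2V_{m,n}-(1+t_1t_2)\Lambda^2V_{m,n}=\kappa V_{m,n}W_{m,-n}.$$
Therefore
$$1+\Omega=\kappa V_{m,n}(W_{m,n}+W_{m,-n})=\sum_{-m<a\le m}\ \sum_{-n<b\le n}t_1^at_2^b.$$
So $\Omega$ has no trivial weight. Together with Lemma 3.1 at $A=a_{m,-n}$, this verifies the hypotheses of Lemma 2.1.

The class $M$ in that lemma is
$$M=t_4\big(\operatorname{Sym}^2V_0-t_1\Lambda^2V_0+(1-t_1)V_0V'\big).$$
It has rank $j$ and determinant $t_4^j\,t_1^{-\binom j2-jk'}$. The prefactors in $\Psi$ for $k$ and $k'$ have ratio $(-q)^j\,t_1^{-\binom j2-jk'}t_3^{-j}$. We obtain
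$$(1-a_{m,n}^2/A^2)\,\Psi\big|_{A=a_{m,n}}=(qt_1t_2)^{mn}\operatorname{Exp}(\Omega)\,\mathcal E_y(V_{m,n})\,\Psi\big|_{A=a_{m,-n}}.$$
Finally, $(t_1t_2)^{mn}\operatorname{Exp}\Omega=-\prod_{w\in\Omega}[w]^{-1}$, and $(W_{m,n}-W)/(1-a_{m,n}^2/A^2)$ tends to $-[t_1^mt_2^n]/2$ as $A\to a_{m,n}$. This gives (1.1). ∎

### 3.3. Expansion at A = 0

**Proposition 3.3.** *The expansion of $\Psi$ at $A=0$ is the series (1.2).*

*Proof.* Let $Y^+\subset Y$ be the zero locus of the functions of negative $A$-weight. For an equivariant coherent sheaf $\mathcal F$, each weight space of the local cohomology $H^i_{Y^+}(\mathcal F)$ is coherent on $Y/\!/\mathbb C_A^*$, and the weights are bounded below. By Lemma 3.1, the origin is the only $T$-fixed point of this quotient. So the series
$$\sum_dA^d\,\chi\big(R\Gamma_{Y^+}(\mathcal F)_d\big)$$
is defined. It is additive, linear over characters, and equal to $\chi(\mathcal F)$ for sheaves supported at the origin. By localization, it is always the expansion of $\chi(\mathcal F)$.

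We compute this local cohomology on $U$ by stratifying, as in [Tel]. The invariants of negative weight vanish exactly when the submodule $Q$ generated by $I_-$ is isotropic. Let $\Sigma_j$ be the stratum where $\dim Q=j$. It is smooth, because it fibres over the isotropic Grassmannian and each fibre is open in the linear space $\{X_iQ\subset Q,\ I_-\in Q\}$.

Write $V=Q\oplus V'\oplus Q^*$, with $k'=k-2j$. Twist $\mathbb C_A^*$ by the cocharacter that scales $Q$ and $Q^*$ inversely and fixes $I_-$. The fixed part of a fibre is called the *centre*. It is the product of the unframed space for $V'$ with the space of data
$$X_i\in\operatorname{End}Q,\qquad I_-\in Q\text{ cyclic},\qquad I_+\in Q^*.$$
The Levi subgroup $GL(Q)\times O(V')$ acts on it.

The following all have positive $A$-weights:

- the normal bundle $\mathcal N$ of $\Sigma_j$;
- the linear functions on the fibre that vanish on the centre;
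- the dual of the Lie algebra of the unipotent radical.

Local cohomology along $\Sigma_j$ has a filtration with graded pieces $\operatorname{Sym}^\bullet\mathcal N\otimes\det\mathcal N$, placed in degree $\operatorname{rk}\mathcal N$. Filter further by order of vanishing on the centre and by weight, and take the cohomology of the unipotent radical. Only finitely many pieces occur in each $A$-weight.

It follows that $\Sigma_j$ contributes the Euler characteristic of the model on the centre, twisted by $\tau(V)$ and by the expansion at $A=0$ of $\operatorname{Exp}(\mathcal C^{\rm mov})$. Here $\mathcal C^{\rm mov}$ is the part of $\mathcal C(V)$ of nonzero $A$-weight.

On the $Q$ factor, the equations force $X_3=X_4=0$. The zero locus is then $\operatorname{Hilb}^j(\mathbb C^2)$ by [Nak, Chapter 2]. In particular, each piece above has coherent cohomology over $\operatorname{Sym}^k\mathbb C^4$, so the Euler characteristics of the pieces can be added.

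The fixed points of $\operatorname{Hilb}^j(\mathbb C^2)$ are the partitions $\lambda$ of $j$, and there $V=V'+B_\lambda+B_\lambda^*$. Apply Lemma 2.1, with trivial group, in the affine chart where the monomials of $\lambda$ form a basis of $Q$. The cotangent character $\Omega_\lambda$ of the Hilbert scheme has no trivial weight. By the lemma and (2.1), the point $\lambda$ contributes $\operatorname{Exp}$ of the part of $\mathcal C(B_\lambda+B_\lambda^*)$ of $A$-weight zero.

It remains to treat the terms linear in $V'$. Put $\mathsf P=1-\sum t_i+t_1(t_2+t_3+t_4)$. This class has rank $0$ and determinant $t_1^2$, and $\mathsf P+\mathsf P^*=\Delta$. The linear terms are
$$\big(\kappa(1-t_3)(A+A^{-1})-\mathsf P\,(B_\lambda+B_\lambda^*)\big)V'.$$
Applying (2.1) to those of negative $A$-weight turns their plethystic exponential into
$$t_1^{2jk'}t_3^{k'}\operatorname{Exp}\big((A\hbar-\Delta B_\lambda)V'\big).$$
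Since $\binom k2=\binom{k'}2+2jk'+\binom{2j}2$, summing over $k'$ and $\lambda$ gives (1.2). ∎

We record the shape of $c_\lambda$. Let $b=\kappa B_\lambda/A$. Then
$$\Omega_\lambda=b+t_1t_2b^*-(1-t_1)(1-t_2)bb^*.$$
In the part of $\mathcal C(B_\lambda+B_\lambda^*)$ of $A$-weight zero, dualize the terms containing $t_4$. The result is $(1-t_3)\Omega_\lambda$. Therefore
$$c_\lambda=\prod_{w\in\Omega_\lambda}\frac{1-t_3w}{1-w}\ \cdot\ (\text{a Laurent series in }A\text{ with coefficients in }\mathbb C[T]).\tag{3.1}$$

## 4. Explicit computations

### 4.1. The recursion and regularity

*Proof of Theorem 1.3.* The first assertion combines Propositions 3.2 and 3.3.

Suppose that $Z$, and hence $\Psi$, is known modulo $q^k$. Write $Z_k$ and $\Psi_k$ for the coefficients of $q^k$. In (1.2), the terms with $\lambda\ne\emptyset$ are known to order $q^k$, and the remaining term contributes $Z_k(y)+O(A)$. So the polynomial part of $\Psi_k-Z_k(y)$ is known. Its residues are known by (1.1). Expanding at $A=0$, we recover
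$$Z_k(y+\{A\hbar\})-Z_k(y).$$
If this difference vanishes for some series, the coefficients of $A,A^2,\dots$ show in turn that the series is independent of $y_1,y_2,\dots$. So $\langle\tau\rangle_k$ is determined for $\tau\in\Lambda_+$, and then $\langle1\rangle_k=\langle e_k^2\rangle_k$. ∎

**Proposition 4.1.** *Every $F_k(\tau)$ is regular at $t=1$.*

*Proof.* Near $t=1$, the only possible polar divisors are $t_i=1$. By symmetry it suffices to treat $t_4=1$. Call a series *regular* if its coefficients have no pole along this divisor.

Assume that $(1-t_4)\log Z$ and $\psi=\Psi/Z(y)$ are regular modulo $q^k$. All shifts of $y$ in (1.2) are divisible by $1-t_4$. So the ratios $Z(y+\{A\hbar-\Delta B_\lambda\})/Z(y)$ are regular modulo $q^k$. By (3.1), the terms of $\psi$ with $\lambda\ne\emptyset$ are regular modulo $q^{k+1}$.

The term with $\lambda=\emptyset$ is $1+O(A)$, and the constants in (1.1) involve only $t_1$ and $t_2$. Hence $\psi$ is regular modulo $q^{k+1}$, and so is
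$$\log Z(y+\{A\hbar\})-\log Z(y).$$

Suppose that a homogeneous part of $[q^k]\log Z$ of positive degree in $y$ has a pole of order at least two. Each $p_n(\hbar)$ has a simple zero. So all derivatives $\partial/\partial y_n$ annihilate the leading polar coefficient, which is impossible.

The constant term is covered as well, since $F_k(1)=F_k(e_k^2)$. Indeed, $F_k$ is a combination of products of invariants for subgroups $\prod O(k_i)\subset O(k)$, so $F_k(\tau)$ depends only on the character $\tau(V)$ of $O(k)$. ∎

### 4.2. The symplectic subtorus

All coefficients of $Z$, $c_\lambda$ and $\Psi$ can be restricted to $t_1t_3=1$. A corner box of $\lambda$ contributes $t_1+t_2$ to $\Omega_\lambda$. By (3.1), $c_\lambda$ therefore vanishes on this subtorus for $\lambda\ne\emptyset$. Hence
$$Z_A:=Z(y+\{A\hbar\})\in\mathcal H_y.$$
Since $\hbar\,p_1(V_{m,n})=W_{m,n}-W_{m,-n}$, substitution in (1.1) gives two rules. In them, $A'$ is a second variable and $W'=A'+A'^{-1}$.

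**(a)** If $\psi\in\mathcal H_{y+\{A'\hbar\}}$, then $(W-W')\psi\in\mathcal H_y$. This holds because
$$\mathcal E_{\{A'\hbar\}}(\eta V_{m,n})=\frac{W'-\eta W_{m,-n}}{W'-\eta W_{m,n}}.$$

**(b)** If $\psi\in\mathcal H_y$, then $(W-\hbar\,\partial)\psi\in\mathcal H_y$, where $\partial=\partial/\partial y_1$.

*Proof of Theorem 1.4.* The polynomial part of $Z_A/Z$ is $1$. Iterating (1.1) gives
$$\frac{Z_A}{Z}=1+\sum_\Gamma q^{|\Gamma|}\,\frac{\operatorname{wt}\Gamma\cdot\mathcal E_y(g_\Gamma)}{W_{m_1,n_1}-\eta_1W}.\tag{4.1}$$
The coefficient of $A$ is (1.3).

Now multiply $Z(\{\hbar\sum A_i\})$ by the denominator on the right of (1.4). The product is antisymmetric. By (a), as a function of each $A_i$ it lies in $\mathcal H_0$ and has polynomial part of degree less than $r$. It is therefore a multiple of $\det(\Phi_{j-1}(A_i))$. The coefficient of $\prod A_i^{1-i}$ shows that the multiple is $Z(0)$. ∎

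Put $\theta_A=(\mathcal E_{\{A\hbar\}}-1)/\hbar$ and $\mathbf F(\tau)=\sum_kq^kF_k(\tau\mathcal E_y)$.

**Proposition 4.2.** *On the symplectic subtorus,*
$$W-W'+\mathbf F\big(p_1(\theta_A-\theta_{A'})\big)=(W-W')\exp\big(-\mathbf F(\theta_A\theta_{A'})\big).\tag{4.2}$$

*Proof.* Let $Z_{AA'}=Z(y+\{A\hbar+A'\hbar\})$. By (b), the elements of $\mathcal H_y$ with polynomial part of degree at most one are spanned by $Z_A$ and $(W-\hbar\partial)Z_A$. By (a), $(W-W')Z_{AA'}$ is such an element. Its leading coefficient is $Z_{A'}$, and it vanishes at $A=A'$. Hence
$$(W-W')Z_{AA'}Z=Z_{A'}(W-\hbar\partial)Z_A-Z_A(W'-\hbar\partial)Z_{A'}.$$
Divide by $Z_AZ_{A'}$ and use $\log Z=-\mathbf F(1)/\hbar^2$. ∎

Equation (4.2) is a form of the differential Fay identity of the KP hierarchy. As $t\to1$, we have $p_n(\hbar)/\hbar\to n^2$, so
$$\theta_A\longrightarrow\ell_A:=\sum_{n\ge1}n\,p_nA^n.$$

**Example 4.3.** Formula (1.3) gives $F_1(p_1^2)=1$. For $k=2$, put $x_i=[t_i]^2$. Then
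$$R_{1,1}=\frac1{2\hbar},\qquad 2R_{2,1}\,p_1(V_{2,1})=\frac1{\hbar\,x_1(x_1-x_2)}.$$
Hence, for $n\ge1$,
$$F_2(p_1^{2n})=\frac{4^{n-1}}{x_1x_2}+\frac{(4+x_1)^{n-1}}{x_1(x_1-x_2)}+\frac{(4+x_2)^{n-1}}{x_2(x_2-x_1)}.$$
This is a second divided difference. It vanishes for $n=1,2$, and its value at $t=1$ is $\binom{n-1}24^{n-3}$. We recover the counts $1,12,96,640,\dots$ of rational curves of bidegree $(2,n-2)$.

On the full torus, the one-box term of (1.2) adds $t_4(1-t_1t_3)(1-t_2t_3)$ to the value for $n=4$. The total is $8+t_1+t_2+t_3+t_4$.

**Lemma 4.4.** *At $t=1$, we have $F_k(p_n)=0$ for $n<2k$.*

*Proof.* Yanagida [Yan, Theorem 4.1] proves that the pure rank two Nekrasov function satisfies (1.1) with $y=0$ and polynomial part $1$. His variables $(q,t,Q,\Lambda^4)$ are our $(t_1,t_2^{-1},A^2,q)$. So this function is $\Phi_0=Z(\{A\hbar\})/Z(0)$.

In its expression as a sum over pairs of partitions, each term of order $q^k$ has $k$ factors of the form $(1-A^{-2}w)^{-1}$. Such a term is $O(A^{2k})$. The same bound then holds for $[q^k]\log\Phi_0=-F_k(\theta_A)/\hbar$. Now let $t\to1$. ∎

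## 5. Correspondence with rational curves

We show that the $N_k$ satisfy the limit of (4.2), and that this equation determines them.

### 5.1. Relative invariants of blow-ups

The evaluation map of the relative moduli space takes values in the locus where $\sum w_ix_i$ has a fixed class in $\operatorname{Pic}D$. This locus is a union of translates of an abelian subvariety of codimension one in $D^r$. So the pushforward of the virtual class is a rational multiple of its homology class. The locus has degree $w_i^2$ over the product of all factors but the $i$-th. Thus $N_k(p_w)$ is exactly this multiple, and it is symmetric in the $w_i$.

Blow up distinct points of $D$, and keep the name $D$ for its strict transform. For a class $\beta$ with degree $k\ge1$ over the first factor and multiplicities $m_i$, define $N_\beta(p_w)$ in the same way. We set $e_m=0$ for $m<0$.

**Lemma 5.1.** $N_\beta(p_w)=N_k\big(p_w\prod_ie_{m_i}\big)$.

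*Proof.* We follow [GPS, Section 5]. Degenerate to the normal cone of $D$, moving the centres of the blow-up into the ruled component, and apply the degeneration formula [Li].

Since $D$ is elliptic, a connected genus zero curve in the ruled component lies in one fibre. If it has $\rho$ relative markings, its moduli space has virtual dimension $\rho-1$, and all its evaluation maps coincide. So only two kinds of curves contribute:

- covers of a moving fibre with one marking on each side, which transmit a relative condition unchanged;
- $n$-fold covers, with one marking, of the strict transform of a fibre through a centre.

A cover of the second kind contributes $(-1)^{n-1}/n^2$ by [GPS, Proposition 5.2], and it has gluing multiplicity $n$. The lemma follows from
$$\exp\sum_n\frac{(-1)^{n-1}}np_nu^n=\sum_me_mu^m.\qquad∎$$

Let $\mathfrak a_k\subset\Lambda$ be the ideal generated by all $e_ie_j-e_{k-i}e_{k-j}$, and put $\Lambda_k=\Lambda/\mathfrak a_k$. In this ring, $e_k^2=1$ and $e_i=0$ for $i>k$. The relations hold on $O(k)$, so $F_k$ is a linear function on $\Lambda_k$.

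**Lemma 5.2.** *The function $N_k$ descends to $\Lambda_k$.*

*Proof.* Blow up two general points of $D$, and contract the strict transforms of the fibres of the first projection through them. The result is again $\mathbb P^1\times\mathbb P^1$ with a smooth anticanonical curve. The degree $k$ is unchanged, and the multiplicities $(i,j)$ become $(k-i,k-j)$.

By Lemma 5.1 and deformation invariance, $N_k$ vanishes on $\Lambda_+\mathfrak a_k$. Since $1-e_k^2\in\mathfrak a_k$, the two ideals are comaximal. Hence $\Lambda_+/\Lambda_+\mathfrak a_k\cong\Lambda_k$. ∎

Put $\mathbf N(\tau)=\sum_kq^kN_k(\tau\mathcal E_y)$.

**Proposition 5.3.**
$$W-W'+\mathbf N\big(p_1(\ell_A-\ell_{A'})\big)=(W-W')\exp\big(-\mathbf N(\ell_A\ell_{A'})\big).\tag{5.1}$$

*Proof.* For a smooth projective variety with a smooth anticanonical divisor, put $\vartheta_0=1$ and
$$\vartheta_b=A^{-b}+\sum_{a\ge1}\sum_\beta a\,\big\langle[\mathrm{pt}]_a,[1]_b\big\rangle_{0,\beta}\,z^\beta A^a,$$
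where the subscripts $a,b$ are contact orders. The product rule [You, Section 3] states that $\vartheta_a\vartheta_b$ is a linear combination of the $\vartheta_c$ with coefficients independent of $A$. No positivity of the divisor is assumed. The Novikov variables are suppressed in [You], but the rule is derived from the relative WDVV equation and holds class by class.

Apply this to our blow-up, with $z^\beta=q^k\prod u_i^{m_i}$. The classes with $k=0$ contribute only through the totally ramified covers of the fibre through the fixed point, which give the term $A^b$. By Lemma 5.1,
$$\vartheta_b=A^{-b}+A^b+b^2\,\mathbf N(p_b\ell_A),\qquad\text{where } y_n=(-1)^{n-1}\sum_iu_i^n.$$

By the product rule, $\vartheta_b$ is a polynomial in $\vartheta_1$. It has the form $A^{-b}+O(A)$, so it is the $b$-th Faber polynomial of $\vartheta_1$. The generating function of the Faber polynomials gives
$$\log\frac{\vartheta_1(A)-\vartheta_1(A')}{A^{-1}-A'^{-1}}=-\sum_b\frac{A'^b}b\big(\vartheta_b(A)-A^{-b}\big)=\log(1-AA')-\mathbf N(\ell_A\ell_{A'}).$$
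This is (5.1) for these values of $y$. The number of variables $u_i$ is arbitrary, so (5.1) holds for all $y$. ∎

### 5.2. Uniqueness

Let $J\subset\Lambda_k$ be the ideal generated by the coefficients of
$$(W-W')\,\ell_A\ell_{A'}+p_1(\ell_A-\ell_{A'}).\tag{5.2}$$

**Lemma 5.4.** *Let $\nu$ be a linear function on $\Lambda_k/J$ that vanishes on symmetric functions of odd degree and on $p_n$ for $n<2k$. If $k\le2$, assume also that $\nu(p_1^2)=0$. Then $\nu=0$.*

*Proof.* At a closed point of $\Lambda_k/J$, the $p_n$ are the power sums of $k$ nonzero numbers $z_i$. So $\ell_A=\sum Az_i/(1-Az_i)^2$ is nonzero there, and (5.2) forces $p_1\ne0$. Thus $p_1$ is a unit.

The coefficient of $A'$ in (5.2) now gives
$$\ell_A=\frac{p_1}{W-c},\qquad c=\frac{2p_2}{p_1}.$$
Comparing double poles, we see that at a closed point the $z_i$ are all $1$ or all $-1$. Hence $\Lambda_k/J$ is a product $\mathsf S_+\times\mathsf S_-$ of Artinian rings supported at these two points. The involution $p_n\mapsto(-1)^np_n$ exchanges the factors and preserves $\nu$. It therefore suffices to show that the given elements of even degree span $\mathsf S_+$.

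In $\mathsf S_+$, write $c=2\cosh\gamma$ with $\gamma^2$ nilpotent. Then
$$n\,p_n=p_1\frac{\sinh n\gamma}{\sinh\gamma}.$$
We also have $p_n=\operatorname{tr}e^{n\varphi}$, where $\varphi$ is the logarithm of the $k\times k$ companion matrix defined by the $e_i$. Both expressions are polynomial in $n$, and $\operatorname{tr}\varphi^0=k$. It follows that
$$p_n=k\,\frac{\sinh n\gamma}{n\gamma},\qquad \operatorname{tr}\varphi^{2j}=\frac{k\gamma^{2j}}{2j+1},\qquad\operatorname{tr}\varphi^{2j+1}=0.$$
In particular $\mathsf S_+=\mathbb C[\gamma^2]/(\gamma^{2r})$ for some $r$.

Choose complex numbers $\xi_1,\dots,\xi_k$ such that the rule
$$\frac1k\sum_if(\xi_i)=\frac12\int_{-1}^1f$$
is exact in degrees at most $k$. By Newton's identities, all odd power sums of the $\xi_i$ vanish, and $\operatorname{tr}\varphi^{2j}=\gamma^{2j}\sum\xi_i^{2j}$ for every $j$. So the rule is exact in all degrees less than $2r$.

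Suppose that $r\ge k$. Then $\prod(x-\xi_i)$ is orthogonal to all polynomials of lower degree, so it is the monic Legendre polynomial. Its square has nonzero integral, so $r=k$. The squares of its roots sum to $k(k-1)/(2k-1)$. For $k\ge2$ this sum must equal $k/3$, which forces $k=2$.

Thus $r\le k-1$ when $k\ge3$. In that case $p_2,p_4,\dots,p_{2k-2}$ span $\mathsf S_+$, by a Vandermonde determinant. If $k=2$, then $r\le2$, and $p_2=2+\frac43\gamma^2$ and $p_1^2=4+\frac43\gamma^2$ span. If $k=1$, then $r\le1$, and $p_1^2$ spans. ∎

*Proof of Theorem 1.1.* Regularity is Proposition 4.1. We may therefore compute the value at $t=1$ on the symplectic subtorus. By Proposition 4.2, the functions $F_k|_{t=1}$ satisfy (5.1).

Assume the theorem for all smaller $k$, and put $\nu=F_k|_{t=1}-N_k$. By Lemma 5.2, this is a linear function on $\Lambda_k$. Subtracting the coefficients of $q^k$ in the two copies of (5.1) shows that $\nu$ vanishes on the product of (5.2) with $\mathcal E_y$. So $\nu$ vanishes on $J$.

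Both $F_k|_{t=1}$ and $N_k$ vanish in odd degrees. Both vanish on $p_n$ for $n<2k$, by Lemma 4.4 and by definition respectively. By Example 4.3,
$$F_1(p_1^2)=1=N_1(p_1^2),\qquad F_2(p_1^2)=0=N_2(p_1^2).$$
Lemma 5.4 gives $\nu=0$. ∎

*Proof of Corollary 1.2.* Since $p_1=e_1$, Lemma 5.1 identifies $N_k(p_1^r\prod e_{m_i})$ with a one-point relative invariant of a further blow-up, which has $r-1$ extra points of multiplicity one. The new class has intersection number $1$ with $D$. Every genus zero stable map in this class meets the elliptic curve $D$ transversally in one point, so the relative and absolute invariants agree.

By [GP], a point of multiplicity one is equivalent to a point insertion, and points of multiplicity zero can be dropped. Plane curves of degree $k$ correspond to the class $(k,k)-kE_1$. ∎

## 6. The cohomological limit

*Proof of Theorem 1.5.* Take $\varepsilon_1,\varepsilon_2,h$ generic. Then $R_{m,n}=O(\delta^{2-4mn})$, and each factor in the denominator of $\operatorname{wt}\Gamma$ vanishes to order at most two. Hence $\operatorname{wt}\Gamma=O(\delta^{2-4|\Gamma|})$.

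The logarithm of (4.1) therefore expresses $\tau\mapsto F_k(\theta_A\tau)$ as a finite combination of evaluations at matrices $g_\Gamma$, with coefficients $O(\delta^{4-4k})$. The elements $np_n$ generate the unit ideal of $\Lambda_k$. So some $\Lambda_k$-linear combination $\rho$ of the coefficients of $\theta_A$ is $1+O(\delta)$, and
$$F_k(\rho\tau)=\sum_gb_g\,\tau(g),\qquad b_g=O(\delta^{4-4k}).$$
The function $\tau\mapsto F_k(\tau)-\sum b_g\,\tau(g)/\rho(g)$ has poles of bounded order in $\delta$, and it vanishes on $\rho\Lambda_k$. If it were nonzero, its leading coefficient would vanish on all of $\Lambda_k$, which is absurd. Hence
$$F_k(\tau)=\sum_g\frac{b_g}{\rho(g)}\,\tau(g).$$

Apply this to $\tau(g)=\det(1-ug)^{-1}$. Rationality in $u$ follows. If $g$ involves a sign $\eta_i=-1$, then $\tau(g)=O(\delta^{1-k})$. Otherwise $\tau(g)=O(\delta^{-k})$ and $p_1(g)\to k$. So $\delta^{5k-4}F_k(\tau)$ and $\delta^{5k-4}F_k(p_1\tau)/k$ have the same finite limit. The formula for $\log S$ now follows from (1.3).

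For the last assertion, add to the unframed model a vector $v\in V$ whose coordinates have weight $u$. The Euler characteristic of this model is our rational function. The reduced quotient embeds in
$$\operatorname{Sym}^k\mathbb C^4\times\mathbb C[x_1,\dots,x_4]_{\le N}^*,\qquad N\gg0,$$
through the joint spectrum and the functional $f\mapsto(v,f(X)v)$.

As in Lemma 3.1, a point of the quotient consists of a Gorenstein subscheme of length $j\le k$, a generator of its dualizing module, and $k-j$ further points. For $j\le14$, the Gorenstein locus of $\operatorname{Hilb}^j(\mathbb C^4)$ is irreducible [CJN]. So for $k\le14$ this stratum has dimension $4k+j$, and there is a unique component of the maximal dimension $5k$.

At the generic point of that component, the stabilizer is trivial and the equations $\mu_{12},\mu_{13},\mu_{14}$ are transverse. The cohomology of the spinor complex there is even and of length one.

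The quotient is finite over a representation without trivial weights, as one sees from the four projections to $\operatorname{Sym}^k\mathbb C$. So the leading term $S_k$ is the equivariant multiplicity of the top component. That component is the proper birational image of the total space of $(\mathcal O^{[k]})^\vee$ over the smoothable component, with fibres scaled by $u^2$. Its multiplicity is the stated integral. ∎

**Example 6.1.** The first two terms are
$$\varepsilon_1^2\varepsilon_2^2\,\log S=\frac qh-\frac{q^2}{2h^2(h^2-\varepsilon_1^2)(h^2-\varepsilon_2^2)}+\cdots.$$
Let $(X,L)$ be a polarized holomorphic symplectic fourfold with Chern roots $\pm\varepsilon_1,\pm\varepsilon_2$. Put $h=1-c_1(L)$, integrate over $X$ and exponentiate. The coefficient of $q^2$ is
$$\frac12\Big((L^4)^2-\int_X\frac{(1+L)^9}{c(T_X)}\Big),$$
which is the double point formula for the degree of the secant variety. See [Ren] for the universality of such integrals.
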